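\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newcommand{\B}{\mathcal{B}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{dold}{Dold's theorem}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[Extreme amenability of abelian $L_0$ groups]
{A short proof of extreme amenability of abelian $L_0$ groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We give a short proof of Sabok's theorem that $L_0(\mu,G)$ is
  extremely amenable whenever $G$ is an abelian topological group and
  $\mu$ is a diffused submeasure. It rests on a statement in which no
  submeasure appears: if $\Z^n$ is colored with $r+1$ colors, then
  some two points of the same color differ by $1$, in the same
  direction, in all but at most $r$ coordinates. We obtain this by
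  applying the Borsuk--Ulam theorem for $\Z/p$ to a skeleton of a
  product of simplices. The same proof shows that every abelian group
  with the small subgroup generating property is extremely amenable.
\end{abstract}

\maketitle

\section{Introduction}

A topological group $H$ is \textit{extremely amenable} if it fixes a
point whenever it acts continuously on a nonempty compact Hausdorff
space; see \cite{Pestov.book} for a survey. The first nontrivial
examples were groups of measurable functions with the topology of
convergence in a submeasure. These groups are the subject of this
note.

Let $\B$ be an algebra of subsets of a set $X$. A \textit{submeasure}
is a monotone, subadditive function $\mu:\B\to[0,\infty)$. It is
\textit{diffused} if, for each $\varepsilon>0$, the set $X$ has a
finite partition into members of $\B$ of submeasure less than
$\varepsilon$. For a topological group $G$, we write $L_0(\mu,G)$ for
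the group, under the pointwise operation, of all maps $X\to G$ which
take finitely many values and whose fibers lie in $\B$. The sets
$$N(V,\varepsilon)=\{h\in L_0(\mu,G):\mu(\{x\in X: h(x)\notin V\})
<\varepsilon\},$$
with $V$ a neighborhood of the identity in $G$ and $\varepsilon>0$,
form a base of neighborhoods of the identity.

For a diffused $\mu$, extreme amenability of $L_0(\mu,G)$ is known
under several sets of hypotheses, among them:
\begin{itemize}
\item $G=\R$, and $\mu$ dominates no nonzero measure (Herer and
  Christensen \cite{HC});
\item $G=\T$, and $\mu$ is a measure (Glasner \cite{Glasner}, and
  Furstenberg and Weiss);
\item $G$ is amenable, and $\mu$ is a measure (Pestov \cite{Pestov},
  Pestov and Schneider \cite{PS}) or, more generally, is non-elliptic
  (Schneider and Solecki \cite{SS});
\item $G$ is compact and solvable (Farah and Solecki \cite{FS}).
\end{itemize}
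Sabok \cite{Sabok} settled the abelian case in full, answering a
question of Farah and Solecki.

\begin{theorem}[Sabok]\label{main}
  If $\mu$ is a diffused submeasure and $G$ is an abelian topological
  group, then $L_0(\mu,G)$ is extremely amenable.
\end{theorem}

As far as we know, the proof in \cite{Sabok} has so far been the only
one. We give a simpler one, which uses a single property of
$L_0(\mu,G)$. A topological group $H$ has the \textit{small subgroup
  generating property} (SSGP) if, for each neighborhood $W$ of the
identity, the subgroups contained in $W$ together generate a dense
subgroup of $H$; see \cite{CG,DS}.

\begin{theorem}\label{ssgp}
  Every abelian topological group with the SSGP is extremely
  amenable.
\end{theorem}

Theorem \ref{main} is a special case, by a well-known observation.
Given $N(V,\varepsilon)$, partition $X$ into sets
$A_1,\ldots,A_n\in\B$ of submeasure less than $\varepsilon$. The
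functions vanishing outside $A_j$ form a subgroup contained in
$N(V,\varepsilon)$, and $L_0(\mu,G)$ is the sum of these $n$
subgroups. So $L_0(\mu,G)$ has the SSGP.

We have not found Theorem \ref{ssgp} in the literature. Pestov asked
whether an abelian group without nontrivial continuous characters must
be extremely amenable (see \cite{Sabok}). Groups with the SSGP have no
such characters, and Theorem \ref{ssgp} answers the question
positively for them.

Our proof keeps several ideas from earlier work. Farah and Solecki
\cite{FS} brought the Borsuk--Ulam theorem for $\Z/p$ into the
subject, following the method which Lov\'asz \cite{Lovasz} introduced
for Kneser graphs. From Sabok \cite{Sabok} we take the reduction to
colorings of $\Z^n$, the use of a large auxiliary prime, and the
choice of one good step along an orbit by the pigeonhole principle.

The difference lies in the coloring theorem. The graphs in
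\cite{Sabok} depend on $\mu$, and their analysis requires a coarse and
a fine partition of $X$, complexes of partial functions with few
intervals of constancy, maps defined on iterated barycentric
subdivisions, and a series of submeasure estimates. We prove instead a
bound which is independent of the dimension $n$ (Theorem \ref{graph}).
With such a bound the number of pieces in a partition no longer
matters, and all of the above can be dropped. The space we use is a
skeleton of a convex polytope, and the estimates are replaced by one
count (Lemma \ref{peaks}). The only substantial result we quote is
Dold's form of the Borsuk--Ulam theorem, the same kind of topological
input as in \cite{Sabok}.

The closest combinatorial result known to us is due to Liu, Wu, Yang
and Zhang \cite{LWYZ}. For a prime $q$, they show that the Cayley
graph of $(\Z/q)^n$ generated by the Hamming ball of radius
$q\sqrt n$ about $(1,\ldots,1)$ has chromatic number at least
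$\sqrt n/q^3$. As we do below, they cover a space by one set for each
color, find a whole orbit in one of the sets, and compare consecutive
points of that orbit. Their space is a sphere, and their bound
deteriorates as $q$ grows. Since colorings lift from $(\Z/q)^n$ to
$\Z^n$, Theorem \ref{graph} gives the lower bound $r+2$ for every
radius $1\leq r<n$ and every modulus $q\geq2$.

Section \ref{sec:fixed} reduces Theorem \ref{ssgp} to a statement
about graphs. Section \ref{sec:simplices} contains two lemmas on
simplices and their products. In Section \ref{sec:bound} we combine
them to finish the proof.

\section{Fixed points and colorings}\label{sec:fixed}

\begin{definition}
  Let $1\leq r<n$ be integers. The graph $\Gamma^n_r$ has vertex set
  $\Z^n$. It has an edge $\{u,v\}$ whenever
  $$|\{j: v_j\neq u_j+1\}|\leq r.$$
\end{definition}

There are no loops, because $r<n$. As usual, $\chi(\Gamma)$ is the
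least number of colors needed to color the vertices of $\Gamma$ so
that adjacent vertices get different colors. The next lemma is a
version of Sabok's reduction, proved directly from the definitions.

\begin{lemma}\label{reduction}
  Let $H$ be an abelian topological group with the SSGP. If $H$ is not
  extremely amenable, then $\chi(\Gamma^n_r)\leq r+1$ for some
  $1\leq r<n$.
\end{lemma}

\begin{proof}
  Let $H$ act continuously on a nonempty compact Hausdorff space $K$
  with no common fixed point. By compactness and Zorn's lemma, we may
  assume that $K$ has no proper nonempty closed invariant subset. Some
  $h\in H$ acts nontrivially on $K$. The set of points fixed by $h$ is
  closed, and it is invariant since $H$ is abelian. Hence it is empty.

  By continuity of the action, each point of $K$ has an open
  neighborhood $U$ such that $(h+V)\cdot U$ is disjoint from $U$ for
  some neighborhood $V$ of $0$. By compactness, there are a cover
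  $K=U_0\cup\dots\cup U_r$ with $r\geq1$ and a single neighborhood $V$
  of $0$ such that
  \begin{equation}\label{disjoint}
    \bigl((h+V)\cdot U_i\bigr)\cap U_i=\emptyset
    \qquad(0\leq i\leq r).
  \end{equation}
  Take a neighborhood $W$ of $0$ such that every sum of $r+1$ elements
  of $W$ lies in $V$. The SSGP provides $h_1,\ldots,h_n\in H$ with
  $$\Z h_j\subseteq W\ \text{ for all }j,\qquad
  h_1+\dots+h_n\in h+W.$$
  Adding zeros to the list, we may assume that $n>r$.

  For $u\in\Z^n$ put $\pi(u)=\sum_j u_jh_j$. Fix $z\in K$, and give
  $u$ a color $i$ for which $\pi(u)\cdot z\in U_i$. Suppose that
  $v_j=u_j+1$ for all but at most $r$ indices $j$. Then
  $$\pi(v)-\pi(u)=\sum_j h_j+\sum_j(v_j-u_j-1)h_j\in h+V,$$
  since the first sum lies in $h+W$ and the second has at most $r$
  nonzero terms, all in $W$. If $u$ has color $i$, it follows that
  $\pi(v)\cdot z\in(h+V)\cdot U_i$. By (\ref{disjoint}), $v$ does not
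  have color $i$.
\end{proof}

\section{Products of simplices}\label{sec:simplices}

Fix a prime $p$. Let $\Delta$ be the set of $p$-periodic functions
$x:\Z\to[0,1]$ with $x(1)+\dots+x(p)=1$. This is a simplex of
dimension $p-1$, on which $\Z/p$ acts through the shift
$(Tx)(a)=x(a-1)$. Let $s(x)$ be the number of $a\in\{1,\ldots,p\}$
with $x(a)>0$.

\begin{definition}
  A \textit{peak} of $x\in\Delta$ is a number $a\in\{1,\ldots,p\}$ at
  which the product $a\,x(a)$ attains its maximum over
  $\{1,\ldots,p\}$.
\end{definition}

Each $x$ has at least one peak and is positive at all of its peaks.
The set of $x$ having a given peak is closed. When we shift a vertex
of $\Delta$ repeatedly, its peak advances by $1$ at every step of the
cycle but one. The next lemma says that each further point of the
support costs at most one more exception, however ties are broken. Its
first step is the usual exchange argument for monotonicity of
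maximizers.

\begin{lemma}\label{peaks}
  Let $x\in\Delta$. For $0\leq t\leq p$ let $a_t$ be a peak of $T^tx$,
  with $a_p=a_0$. Then $a_{t+1}\neq a_t+1$ for at most $s(x)$ values
  of $t\in\{0,\ldots,p-1\}$.
\end{lemma}

\begin{proof}
  We first check that $a_{t+1}\leq a_t+1$. Write $w=T^tx$, $a=a_t$ and
  $b=a_{t+1}$, and suppose that $b>a+1$. Then $b-1$ and $a+1$ belong
  to $\{1,\ldots,p\}$. As $a$ is a peak of $w$ and $b$ is a peak of
  $Tw$,
  $$a\,w(a)\geq(b-1)\,w(b-1),\qquad b\,w(b-1)\geq(a+1)\,w(a).$$
  Multiply these inequalities and cancel $w(a)w(b-1)>0$. This gives
  $ab\geq(a+1)(b-1)=ab+(b-a-1)>ab$, which is absurd.

  Consequently the integers $k_t=a_t-t$ satisfy
  $$k_0\geq k_1\geq\dots\geq k_p=k_0-p,\qquad
  x(k_t)=(T^tx)(a_t)>0.$$
  We have $a_{t+1}\neq a_t+1$ exactly when $k_{t+1}<k_t$. The numbers
  $k_t$ for these $t$ are distinct and lie in $(k_0-p,k_0]$. This
  interval contains just $s(x)$ integers at which $x$ is positive.
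\end{proof}

Now let $n,r\geq1$, let $T$ act on the convex polytope $\Delta^n$
coordinatewise, and consider the invariant set
$$Y=\Bigl\{(y_1,\ldots,y_n)\in\Delta^n:
\sum_{j=1}^n s(y_j)\leq n+r(p-1)\Bigr\}.$$
The smallest face of $\Delta^n$ containing $(y_1,\ldots,y_n)$ has
dimension $\sum_j(s(y_j)-1)$. So $Y$ is the $r(p-1)$-skeleton of
$\Delta^n$. Since $\Delta^n$ is contractible, cellular approximation
shows that $Y$ is $(r(p-1)-1)$-connected.

We use the following case of a theorem of Dold \cite{Dold}; see also
\cite[Theorem 6.2.6]{Matousek}.

\begin{dold}
  Let $\Z/p$ act continuously on a $k$-connected space, and let it act
  freely by orthogonal maps on the sphere $S^k$. Then there is no
  continuous equivariant map from that space to $S^k$.
\end{dold}

The covering form below is a standard consequence. The same derivation
is given for spheres in \cite[Section 2]{LWYZ}.

\begin{lemma}\label{cover}
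  If closed sets $C_0,\ldots,C_r\subseteq Y$ cover $Y$, then one of
  them contains an entire orbit $\{y,Ty,\ldots,T^{p-1}y\}$.
\end{lemma}

\begin{proof}
  For $1\leq i\leq r$, choose a continuous function $f_i:Y\to\R$ with
  zero set $C_i$. The formula
  $$F(y)=\bigl(f_i(T^ty)-f_i(T^{t+1}y)\bigr)_{1\leq i\leq r,\
    t\in\Z/p}$$
  defines a continuous map into the space $E$ of real $r\times p$
  matrices whose rows sum to zero. It is equivariant when $\Z/p$ acts
  on $E$ by rotating the columns. No nonzero element of $E$ is fixed
  and $p$ is prime, so the action is free on the unit sphere of $E$,
  which has dimension $r(p-1)-1$. If $F$ had no zero, then $F/\|F\|$
  would contradict Dold's theorem.

  So there is an orbit on which $f_1,\ldots,f_r$ are all constant.
  This orbit either lies in one of $C_1,\ldots,C_r$ or misses all of
  them, and in the latter case it lies in $C_0$.
\end{proof}

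\section{A lower bound on chromatic numbers}\label{sec:bound}

In view of Lemma \ref{reduction}, the following result proves Theorem
\ref{ssgp}, and with it Theorem \ref{main}.

\begin{theorem}\label{graph}
  For all $1\leq r<n$ we have $\chi(\Gamma^n_r)\geq r+2$.
\end{theorem}

\begin{proof}
  Color $\Z^n$ arbitrarily with the colors $0,\ldots,r$. Take any
  prime $p>n$, and let $Y$ be as in Section \ref{sec:simplices}. Call
  $u\in\{1,\ldots,p\}^n$ a peak of $y\in Y$ if $u_j$ is a peak of
  $y_j$ for every $j$. Let $C_i$ consist of those $y\in Y$ which have
  a peak of color $i$. Each $C_i$ is a finite union of closed sets,
  and $C_0,\ldots,C_r$ cover $Y$.

  By Lemma \ref{cover}, there are $y\in Y$ and a color $i$ such that,
  for each $0\leq t<p$, the point $T^ty$ has a peak $u^t$ of color
  $i$. Put $u^p=u^0$, and apply Lemma \ref{peaks} to each $y_j$. The
  number of pairs $(t,j)$ with $0\leq t<p$ and
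  $u^{t+1}_j\neq u^t_j+1$ is at most
  $$\sum_{j=1}^n s(y_j)\leq n+r(p-1)<(r+1)p.$$
  Hence one of the $p$ values of $t$ occurs in at most $r$ of these
  pairs. For this $t$, the vertices $u^t$ and $u^{t+1}$ are adjacent
  in $\Gamma^n_r$, and both have color $i$.
\end{proof}

\end{document}
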